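# Sharp explicit Noether–Lefschetz bounds for arbitrary threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be very ample and $A$ globally generated on a smooth projective threefold $Y$. We prove that every component of the Noether–Lefschetz locus of $|dH+A|$ has codimension at least $d-1$, except that the bound is $d-2$ for the quadric and for linear $\mathbb P^2$-bundles, and $d-3$ for $\mathbb P^3$. These bounds are sharp. We also show that only finitely many components have codimension at most $d^3/384$, and we extend Voisin's gap theorem uniformly to all threefolds. The method works in every dimension and proves a conjecture of Otwinowska on Hodge loci of small codimension.

## 1. Introduction

Let $Y$ be a smooth connected complex projective threefold with a very ample divisor $H$. Degrees are taken with respect to $H$. Let $L$ be very ample. Call an irreducible curve on a smooth surface $X\in|L|$ *new* if its class in $H^2(X,\mathbb Q)$ does not come from $Y$.

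The Noether–Lefschetz locus $\mathrm{NL}(L)$ is the set of smooth $X\in|L|$ containing a new curve. Equivalently, $X$ has a nonzero rational vanishing class of type $(1,1)$. A *component* is a maximal irreducible closed subvariety of the space of smooth surfaces that is contained in $\mathrm{NL}(L)$. Components are counted as varieties, without the scheme structures of the various Hodge loci supported on them.

### Previously known results

**Projective space.** For $(\mathbb P^3,\mathcal O(d))$, Green and Voisin [G1, G2, V1] proved that every component has codimension at least $d-3$. For $d\ge5$, Voisin [V2] showed that the only component of codimension less than $2d-7$ consists of the surfaces containing a line.

Harris conjectured that only finitely many components have codimension less than the maximum $\binom{d-1}3$. Voisin [V3] disproved this. For *reduced* Hodge loci of codimension below a bound cubic in $d$, Maclean [M] showed that the class is supported on a surface of low degree.

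**Arbitrary threefolds.** After work of Joshi [J] and Ein–Lazarsfeld [EL], the best general explicit bounds I know are those of Lopez and Maclean [LM]. Let $\alpha_Y$ be the least positive integer with $K_Y+\alpha_YH$ very ample, and $\beta_Y$ the least integer with $(\beta_Y-\alpha_Y)H-K_Y$ nef. Suppose that $Y\ne\mathbb P^3$, that $L$ is $(-d)$-regular, and that $H^1(\Omega^2_Y\otimes L)=0$ or $d\ge3\beta_Y-3\alpha_Y+13$. Their lower bound is

- $d-6+\alpha_Y$ if $\beta_Y=1$;
- $d-5+\alpha_Y-2\beta_Y$ if $\beta_Y\ge2$ and $d\ge\beta_Y^2(\beta_Y+5)/2$.

For $L=K_Y+dH+(\text{nef})$ they obtain, under similar hypotheses, $d-5$ or $d-5-b_Y$, where $b_Y$ is analogous to $\beta_Y$. All these bounds drop by one for linear $\mathbb P^2$-bundles over a curve. For possibly singular toric threefolds, see [BG, LaM].

**Asymptotic results.** For $L=dH$ on a variety of any dimension, Otwinowska [O, Théorème 1] proved the conclusion of Theorem D below for $n\le N/2$, assuming
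$$d\ge C(Y,H,\varepsilon)\,b^{\,2^{h^0(H)-1}}.$$
In the introduction of [O] she records her conjecture that a bound linear in $b$ suffices, and her expectation that the theorem also holds for $n>N/2$.

### New results

Put
$$m=\begin{cases}4&\text{if }(Y,H)=(\mathbb P^3,\mathcal O(1)),\\ 3&\text{if }(Y,H)\text{ is a quadric in }\mathbb P^4\text{ or a linear }\mathbb P^2\text{-bundle over a curve},\\ 2&\text{otherwise.}\end{cases}$$
By adjunction theory [E, SV], $K_Y+mH$ is globally generated.

In Theorems A, B and C, **$L=dH+A$ with $d\ge1$ and $A$ globally generated**. This includes every $(-d)$-regular line bundle.

**Theorem A.** *Every component of $\mathrm{NL}(L)$ has codimension at least $d+1-m$. If $d\ge13$ and equality holds, every surface in the component contains a line. The bound is attained for $L=dH$, $d\ge m$, whenever $Y$ has an $m$-dimensional family of lines.*

The last condition holds for $\mathbb P^3$, the quadric, the cubic, and every threefold containing a plane.

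**Corollary A′.** *If $L=K_Y+dH+A'$ with $A'$ nef and $d>m$, every component has codimension at least $d+1-2m$. This is attained on $\mathbb P^3$, on the quadric and on the cubic.*

So the invariants $\alpha_Y,\beta_Y,b_Y$, the vanishing hypothesis and the thresholds on $d$ in [LM] all disappear. Even the most favourable cases of [LM] improve, except on the quadric, where they were already sharp:

| $(Y,H)$ | $(-d)$-regular: [LM] at best | Theorem A | adjoint: [LM] at best | Corollary A′ |
|---|---|---|---|---|
| $m=2$ | $d-3$ | $d-1$ | $d-5$ | $d-3$ |
| linear $\mathbb P^2$-bundle | $d-3$ | $d-2$ | $d-6$ | $d-5$ |

**Theorem B.** *Let $d\ge8$ and $e=\lfloor(d-1)/3\rfloor$. In a component of codimension at most $d^3/384$, every surface contains a new curve lying on a member of $|eH|$. There are only finitely many such components.*

No reducedness is assumed. The exponent $3$ is optimal, since on $\mathbb P^3$ there are infinitely many components of codimension $\binom{d-1}3$ [CHM].

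**Theorem C.** *Let $b\ge2$ and $d\ge24b$. In a component of codimension less than $b(d-b)-3$, every surface contains a new curve of degree less than $b$.*

The number $b(d-b)-3$ is the codimension of the locus of surfaces in $\mathbb P^3$ containing a plane curve of degree $b$. For $b=2$ it is Voisin's $2d-7$.

**Theorem D.** *For $N\ge2$ and $\varepsilon>0$ there is a constant $C=C(N,\varepsilon)$ with the following property. Let $Y$ be smooth projective of dimension $N+1$ and $H$ very ample. Let $1\le n\le N$, $b\ge1$ and $d\ge Cb$. Let $X\in|dH|$ be smooth and $0\ne\gamma\in F^nH^N(X,\mathbb C)_{\rm van}$. Suppose that the germ at $X$ of the locus where $\gamma$ stays in $F^n$ has codimension at most $bd^n/n!$.*

*Then $N=2n$. Moreover, modulo $H^N(Y,\mathbb C)$, the class $\gamma$ is a linear combination of classes of $n$-dimensional subvarieties of $X$ of total degree at most $(1+\varepsilon)b$.*

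This proves both of Otwinowska's predictions, with a constant independent of $Y$. To my knowledge, Theorem B and the linear range in Theorem D are new even for projective space. The constants $13$, $24$ and $384$ are not claimed to be optimal.

### Method

The use of the theorems of Macaulay and Gotzmann goes back to Green. The strategy of differentiating periods to all orders and concluding by monodromy is Otwinowska's [O], and it extends Voisin's second-order argument [V2].

The new point is to work with the ideal $I$ generated by the tangent space of the *reduced* locus. A maximal-rank argument produces many forms $g$ of degree less than $d/3$ with $g^2S_d\subset I$, where $S$ is the ambient polynomial ring. This one inclusion controls derivatives of all orders. No Jacobian ring, base-point-freeness or Bott vanishing is needed, which is why the constants do not depend on $Y$.

## 2. Preliminaries

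In §§2–4, $\dim Y=N+1\ge3$ and $L=dH+A$ with $A$ globally generated. Let $U\subset H^0(L)$ be the set of sections $\sigma$ with smooth zero divisor $X_\sigma$. We identify loci in $|L|$ with their cones in $U$.

Put $S=\operatorname{Sym}H^0(Y,H)$. Elements of $S_j$ give sections of $jH$. For a closed subset $Z\subset Y$, let $h_Z(j)$ be the rank of $S_j\to H^0(Z_{\rm red},jH)$.

Cohomology has complex coefficients unless stated otherwise. For smooth $X\in|L|$ there is a decomposition of Hodge structures
$$H^N(X)=H^N(Y)|_X\oplus H^N(X)_{\rm van}.$$

**Definition.** A class $\gamma\in H^N(X)$ is *carried by* a closed subset $Z\subset X$ if $\gamma|_{X\setminus Z}$ is the restriction of a class on $Y$.

By [D3, 8.2.8], this holds exactly when $\gamma$ is, modulo $H^N(Y)|_X$, a sum of Gysin images of classes on resolutions of the components of $Z$. A nonzero vanishing class is not carried by the empty set.

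**Lemma 1.** *Let $I\subset S$ be an ideal generated in degree $d$. Put $h(j)=\dim(S/I)_j$, and suppose $h(d)\le c$, where $c$ is an integer. Let $e\ge0$.*

1. *If $c\le\binom{d+N+1}{N+1}$, then $h(d+e)\le(1+e/d)^{N+1}c$.*
2. *If $1\le b\le d$ and $c<b(d-b)$, then $h(d+e)\le c+be$.*
3. *If $c\le d$, then $h(d+e)\le c$. Moreover, there is a finite subscheme $\Xi\subset\operatorname{Proj}S$ of length at most $c$ such that $I_{d+j}=(I_\Xi)_{d+j}$ for all $j\ge c$.*

*Proof.* We use the following facts [BH, §§4.2–4.3]. If $x=\sum_{i\le t}\binom{k_i}{i}$ is the $t$-th Macaulay expansion, put $x^{\langle t\rangle}=\sum\binom{k_i+1}{i+1}$. This is increasing in $x$. Macaulay's theorem says that $h(t+1)\le h(t)^{\langle t\rangle}$, with equality for lexicographic ideals generated in degrees at most $t$. Gotzmann's theorem says that equality for some $t\ge d$ implies equality for all larger $t$.

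(1) By comparison with a lexicographic ideal, it suffices to treat monomial ideals in $N+2$ variables. Count the pairs $(u,x_i)$ such that $u$ is a monomial of degree $t$ and $ux_i\notin I$, weighted by the exponent of $x_i$ in $ux_i$. This gives $(t+1)h(t+1)\le(t+N+2)h(t)$. Hence
$$h(d+e)\le c\prod_{i=1}^{N+1}\frac{d+e+i}{d+i}\le(1+e/d)^{N+1}c.$$

(2) We have $c<\sum_{i=0}^{b-1}(d+1-i)\le\binom{d+2}2$. So the expansion of $c$ consists of fewer than $b$ terms $\binom{i+1}i$, followed by terms $\binom ii$. Each Macaulay step preserves this shape and adds less than $b$.

(3) If $x\le t$, then $x^{\langle t\rangle}=x$. So $h$ is nonincreasing from degree $d$ on, and $h(t+1)=h(t)$ for some $t\in[d,d+c]$. By Gotzmann's theorem, $h$ has a constant value $\ell\le c$ from degree $t$ on. Thus $I$ defines a scheme $\Xi$ of length $\ell$. This scheme imposes $\ell$ independent conditions in degrees at least $\ell-1$. Hence $I\subset I_\Xi$ is an equality in degrees at least $t$. ∎

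Let $Z\subset X$ be reduced, of pure dimension $n\ge1$ and degree $\beta$. A general projection maps $Z$ birationally onto a hypersurface of degree $\beta$ in $\mathbb P^{n+1}$. Therefore
$$h_Z(j)\ge\sum_{i=0}^{\min(\beta-1,\,j)}\binom{j-i+n}{n}.\tag{1}$$
For $j<d$ we have $H^0(jH-L)=0$, so
$$h_X(j)=h_Y(j)\ge\binom{j+N+1}{N+1}.\tag{2}$$

For $1\le\beta\le d$, let $U_{n,\beta}\subset U$ be the Zariski closure of the set of $\sigma$ such that $X_\sigma$ contains a reduced subscheme of pure dimension $n$ and degree $\beta$.

**Lemma 2.**

1. *There is a constant $C_0=C_0(N)$ with $\operatorname{codim}U_{n,\beta}\ge\beta(d-\beta)^n/n!-C_0\beta^{n+1}$.*
2. *If $N=2$, then $\operatorname{codim}U_{1,\beta}\ge\beta(d-\beta)-3$.*
3. *If $N=2$, then $\operatorname{codim}U_{1,1}\ge d+1-m$.*

*Proof.* Given $Z$, some section of $A$ vanishes on no component of $Z$. So containing $Z$ imposes at least $h_Z(d)$ conditions on $H^0(L)$.

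A finite linear projection $Y\to\mathbb P^{N+1}$ induces a finite-to-one map of Chow varieties. By [EH] for curves and [Le, Theorem 1.1] in general, the Chow variety of $n$-cycles of degree $\beta$ in $\mathbb P^{N+1}$ has dimension at most
$$\max\Big\{\beta(n+1)(N+1-n),\ \binom{\beta+n+1}{n+1}-1+(n+2)(N-n)\Big\}.$$
Together with (1), this gives the first assertion.

For $N=2$ and $n=1$, the maximum is $3+\beta(\beta+3)/2$, while $h_Z(d)\ge\beta(d+1)-\binom\beta2$. This gives the second.

For the third, it suffices to show that an irreducible family of lines on $Y$ has dimension at most $m$. If the lines do not cover $Y$, the dimension is at most $2$. If they do, a general member $\ell$ is free, so the dimension is at most $-K_Y\cdot\ell\le m$. ∎

## 3. From periods to supports

Fix a point of $U$ and a vanishing class $\gamma$ there. Extend $\gamma$ flatly over a small ball $O\subset U$. If $O$ is small enough, we can fix the following data.

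- A section $a\in H^0(A)$ whose divisor is smooth, possibly empty, and transverse to $X_\sigma$ for all $\sigma\in O$.
- An $(N+1)$-cycle $\Gamma$ with complex coefficients, disjoint from all these $X_\sigma$, such that
$$\int_\Gamma\frac\omega\sigma=\Big\langle\gamma_\sigma,\operatorname{Res}\frac\omega\sigma\Big\rangle\qquad\text{for }\sigma\in O,\ \omega\in H^0(K_Y+L).\tag{3}$$

The section exists by Bertini's theorem. The cycle is a constant multiple of the tube over a cycle Poincaré dual to $\gamma$.

**Proposition 3.** *Let $\sigma\in O$, $X=X_\sigma$ and $g\in S_e$. Let $p\ge2$ satisfy $q:=d-pe\ge1$. Suppose that some $0\ne\omega\in H^0(K_Y+L)$ satisfies*
$$\int_\Gamma\frac{\omega\,(ag^pP)^k}{\sigma^{k+1}}=0\qquad\text{for all }k\ge0,\ P\in S_q.$$
*Then $\gamma_\sigma$ is carried by $X\cap\{g=0\}$.*

*Proof.* We may assume $g|_X\ne0$. Choose $P$ general, so that in particular its divisor is smooth and transverse to $X$. Put $w=ag^pP$, and let $X_t=\{\sigma=tw\}$ for $t\in\mathbb C$.

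*Step 1: only finitely many $X_t$ are singular. Each of these has a single singular point, which is a node where $\omega\ne0$.*

Let $y$ be a singular point of $X_t$. Suppose that $w(y)=0$. Then $\sigma(y)=0$ and $d_y\sigma=t\,d_yw$. If $g(y)=0$, then $d_yw=0$ because $p\ge2$, contradicting the smoothness of $X$. Otherwise $a$ or $P$ vanishes at $y$, and $d_yw$ is a multiple of its differential. This contradicts transversality.

So $w(y)\ne0$. Also $t\ne0$, since $X$ is smooth. Thus $y$ lies in $Y^*=Y\setminus\{\sigma ag=0\}$ and is a critical point of $f_P=ag^pP/\sigma$ with critical value $1/t$.

As $P$ varies, the functions $f_P$ separate points and tangent vectors of $Y^*$. Hence
$$\mathcal I=\{(y,P)\in Y^*\times S_q: d_yf_P=0\}$$
is a vector bundle over $Y^*$ of total dimension $\dim S_q$. Over a dense open subset of $S_q$, it is a finite étale cover, possibly empty, which avoids $\{\omega(y)=0\}$. So for general $P$ the critical points $y_i(P)$ are finite in number, nondegenerate, and not zeros of $\omega$.

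The local function $P\mapsto f_P(y_i(P))$ has differential $P'\mapsto f_{P'}(y_i(P))$. These differentials are distinct for distinct $i$. So the critical values are distinct for general $P$.

*Step 2: $\gamma_\sigma$ is invariant under the monodromy of this pencil.*

Let $\Delta\subset\mathbb C$ be the set of singular values. Let $V\subset H^N(X)$ be the space of classes $\alpha$ whose flat transport satisfies
$$\Big\langle\alpha_t,\operatorname{Res}\frac{\omega}{\sigma-tw}\Big\rangle=0\qquad\text{for all $t$ near }0.$$
By analytic continuation, $V$ is stable under $\pi_1(\mathbb C\setminus\Delta,0)$. Expanding $1/(\sigma-tw)$ in powers of $t$ and using (3), we see that $\gamma_\sigma\in V$.

Let $\delta$ be the vanishing class attached to a path from $0$ to a point $t_0\in\Delta$. In Morse coordinates at the node,
$$\sigma/w=t_0+\sum_{i=0}^N z_i^2,\qquad \omega/w=\phi(z)\,dz_0\wedge\dots\wedge dz_N,\qquad\phi(0)\ne0.$$
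The period over the vanishing sphere $z=\sqrt{t-t_0}\,u$, $u\in\mathbb S^N$, is a nonzero constant times
$$(t-t_0)^{(N-1)/2}\int_{\mathbb S^N}\phi\big(\sqrt{t-t_0}\,u\big)\,d\mathrm{vol}(u).$$
This is not identically zero, so $\delta\notin V$.

By the Picard–Lefschetz formula, the corresponding monodromy sends $\gamma_\sigma$ to $\gamma_\sigma\pm\langle\gamma_\sigma,\delta\rangle\delta$. This class lies in $V$, so $\langle\gamma_\sigma,\delta\rangle=0$. Such loops generate $\pi_1(\mathbb C\setminus\Delta,0)$, which proves Step 2.

*Step 3: conclusion.*

Put $B=X\cap\{w=0\}$. Take the total space of the pencil in $Y\times\mathbb P^1$, and resolve it without changing its smooth locus. We obtain $\rho:\tilde Y\to Y$, which is an isomorphism over $Y\setminus B$.

By the global invariant cycle theorem [D2, 4.1.1], $\gamma_\sigma$ is the restriction of some $\xi\in H^N(\tilde Y)$. The classes $\xi$ and $\rho_*\xi$ agree on $Y\setminus B$. So $\gamma_\sigma$ is carried by $B$.

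Let $D\subset Y$ be the divisor of $a$ or of $P$. The Lefschetz hyperplane theorem gives $H^{N-2}(D)\cong H^{N-2}(D\cap X)$. By transversality, the Gysin image of $H^{N-2}(D\cap X)$ in $H^N(X)$ therefore lies in $H^N(Y)|_X$. So these two parts of $B$ can be discarded, which leaves $X\cap\{g=0\}$. ∎

**Lemma 4.** *Let $J\subset S$ be a homogeneous ideal. Suppose that $\gamma\in H^N(X)$ is carried by $X\cap\{g=0\}$ for every $g\in J_e$.*

1. *If $N=2$, then either $J_e|_X=0$, or $\gamma$ is carried by the fixed curve of the linear system $J_e|_X$.*
2. *For any $N$, if $e\ge1$, then $\gamma$ is carried by the common zero set $Z$ of $J_{e-1}$ in $X$.*

*Proof.* (1) Write a general member of the system as $E+M$, where $E$ is the fixed part. By Bertini's theorem, $M$ is zero, irreducible, or a sum of algebraically equivalent irreducible curves. So the class of each component of $M$ is a rational multiple of $eH-[E]$. The claim follows.

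(2) Assume $Z\ne X$, and put $X^\circ=X\setminus Z$. The system $J_{e-1}S_1\subset J_e$ embeds $X^\circ$ in a projective space. For general $g$ in this system, $D=X^\circ\cap\{g=0\}$ is smooth. The Lefschetz theorem for general hyperplane sections of smooth quasi-projective varieties [GM, Part II, §1.2] gives $H^{N-2}(X^\circ)\cong H^{N-2}(D)$.

By hypothesis there is $\xi\in H^N(Y)$ such that $(\gamma-\xi)|_{X^\circ}$ is a Gysin image from $D$. Hence
$$(\gamma-\xi)|_{X^\circ}=H\cup\alpha\qquad\text{for some }\alpha\in H^{N-2}(X^\circ).$$
The left side lies in $W_N$. By strictness of the weight filtration, we may take $\alpha\in W_{N-2}H^{N-2}(X^\circ)$. This space is the image of $H^{N-2}(X)$ [D2, 3.2.17], and $H^{N-2}(X)\cong H^{N-2}(Y)$. So $\gamma|_{X^\circ}$ comes from $Y$. ∎

## 4. The support theorem

Keep the notation of §3. Let $\Sigma\subset O$ be a locally closed complex submanifold of codimension $c$ such that $\gamma_\sigma\in F^1H^N(X_\sigma)$ for all $\sigma\in\Sigma$. Since $F^1$ is orthogonal to $H^{N,0}$, the periods (3) vanish on $\Sigma$.

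For $\sigma\in\Sigma$, let $I(\sigma)\subset S$ be the ideal generated by
$$I_d(\sigma)=\{Q\in S_d: aQ\in T_\sigma\Sigma\}.$$
Here $T_\sigma\Sigma$ is a subspace of $H^0(L)$, so $I_d(\sigma)$ has codimension at most $c$ in $S_d$.

Kernels and images of holomorphic maps of vector bundles are subbundles over a dense open set. So after shrinking $\Sigma$, we may assume that any finitely many graded pieces of $I(\sigma)$ form holomorphic vector bundles.

**Proposition 5.** *Let $p\ge2$ and $e,j\ge0$ satisfy $pe<d$ and $H^0(K_Y+L-jH)\ne0$. Let $g:\Sigma\to S_e$ be a holomorphic map such that*
$$g(\sigma)^{p-1}\,S_{d+j-(p-1)e}\subset I_{d+j}(\sigma)\qquad\text{for all }\sigma\in\Sigma.\tag{4}$$
*Then $\gamma_\sigma$ is carried by $X_\sigma\cap\{g(\sigma)=0\}$ for every $\sigma\in\Sigma$.*

*Proof.* Put $q=d-pe$ and fix $0\ne\omega_0\in H^0(K_Y+L-jH)$. For $\eta\in H^0(K_Y+(k+1)L)$, consider the function of $\sigma$ given by
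$$\lambda_k(\eta)=\int_\Gamma\frac{\eta}{\sigma^{k+1}}.$$
For constant $\eta$, its derivative in the direction $v\in H^0(L)$ is $-(k+1)\lambda_{k+1}(v\eta)$.

Writing $g=g(\sigma)$, we prove that the following hold identically on $\Sigma$:
$$\begin{aligned}
(\mathrm a_k)\qquad&\lambda_k\big(\omega_0a^kg^{pk}S_{j+kq}\big)=0&&(k\ge0),\\
(\mathrm b_k)\qquad&\lambda_k\big(\omega_0a^kg^{pk-1}S_{j+kq+e}\big)=0&&(k\ge1).
\end{aligned}$$
Statement $(\mathrm a_0)$ follows from the vanishing of the periods, and $(\mathrm b_k)$ implies $(\mathrm a_k)$.

Assume $(\mathrm a_k)$, and also $(\mathrm b_k)$ if $k\ge1$. Fix $R\in S_{j+kq}$ and differentiate $(\mathrm a_k)$ along $v\in T_\sigma\Sigma$:
$$(k+1)\,\lambda_{k+1}\big(v\,\omega_0a^kg^{pk}R\big)=pk\,\lambda_k\big(\omega_0a^kg^{pk-1}(\partial_vg)R\big).$$
The right side is absent for $k=0$, and it vanishes by $(\mathrm b_k)$ for $k\ge1$. Taking $v=aQ$ with $Q\in I_d(\sigma)$, we get
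$$\lambda_{k+1}\big(\omega_0a^{k+1}g^{pk}\,I_{d+j+kq}(\sigma)\big)=0.$$
By (4), $I_{d+j+kq}(\sigma)$ contains $g^{p-1}S_{j+(k+1)q+e}$. This proves $(\mathrm b_{k+1})$ and completes the induction.

Now put $\omega=\omega_0x^j$ with $0\ne x\in S_1$. The statements $(\mathrm a_k)$ give the hypothesis of Proposition 3. ∎

**Theorem 6 (support theorem).** *Let $d\ge3N+2$ and $e=\lfloor(d-1)/3\rfloor$. For every $\sigma$ in a dense open subset of $\Sigma$, there is a homogeneous ideal $J\subset S$ such that:*

1. *$\dim(S/J)_i\le\dim(S/I(\sigma))_{d+i}$ for all $i\ge0$;*
2. *$\gamma_\sigma$ is carried by $X_\sigma\cap\{g=0\}$ for every $g\in J_e$.*

*Proof.* It suffices to find a nonempty open set of such points inside any given nonempty open subset of $\Sigma$, so we may shrink $\Sigma$ freely. Assume that the spaces $I_{d+e}(\sigma)$ form a vector bundle. For $f\in S_d$, let
$$\mu_{\sigma,f}:S_e\longrightarrow(S/I(\sigma))_{d+e}$$
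be multiplication by $f$.

Choose $(\sigma_1,f)\in\Sigma\times S_d$ for which the rank of this map is maximal, and keep $f$ fixed. After shrinking $\Sigma$ around $\sigma_1$, the map $\mu_{\sigma,f}$ has this maximal rank for all $\sigma$. Put
$$J(\sigma)=(I(\sigma):f).$$
Multiplication by $f$ embeds $(S/J(\sigma))_i$ in $(S/I(\sigma))_{d+i}$, which proves (1). The spaces $J_e(\sigma)=\ker\mu_{\sigma,f}$ form a holomorphic vector bundle.

For every $f'\in S_d$ we have
$$\mu_{\sigma,f'}(\ker\mu_{\sigma,f})\subset\operatorname{im}\mu_{\sigma,f}.$$
Indeed, otherwise $\mu_{\sigma,f}+t\mu_{\sigma,f'}=\mu_{\sigma,f+tf'}$ would have larger rank for small $t\ne0$.

So for $g\in J_e(\sigma)$ and $f'\in S_d$, there is $u\in S_e$ with $gf'\equiv uf$ modulo $I(\sigma)$. Then $g^2f'\equiv ugf\equiv0$. We have shown that
$$g^2S_d\subset I_{d+2e}(\sigma)\qquad\text{for all }g\in J_e(\sigma).$$

This is (4) with $p=3$ and $j=2e$. We have $3e<d$. Also $d-2e\ge(d+2)/3>N+1$, and $K_Y+(N+2)H$ is globally generated by Kodaira vanishing and Castelnuovo–Mumford regularity. Hence $H^0(K_Y+L-2eH)\ne0$.

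Every element of $J_e(\sigma)$ extends to a local holomorphic section of the bundle $J_e$. Proposition 5 now gives (2). ∎

## 5. Threefolds

Now let $N=2$. Let $\mathcal N_\beta\subset U$ be the set of surfaces containing a new curve of degree at most $\beta$. Equivalently, they contain an effective divisor of degree at most $\beta$ whose class has nonzero vanishing part.

Effective divisors of degree at most $\beta$ on the surfaces $X_\sigma$ are parametrized by a Chow variety that is projective over $U$. On each connected component, the vanishing part of the class is a flat section, so it is zero everywhere or nowhere. Hence **$\mathcal N_\beta$ is Zariski closed**. The same argument applies if we also require the curve to lie on a member of $|eH|$.

Let $W$ be a component of $\mathrm{NL}(L)$, of codimension $c$. By Baire's theorem, there is a small open subset $\Sigma$ of its smooth locus on which some nonzero flat vanishing class $\gamma$ has type $(1,1)$. We apply §4 to $\Sigma$. Every nonempty open subset of $\Sigma$ is Zariski dense in $W$.

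### The lower bound in Theorem A

Suppose that $c\le d-m$. Put
$$j=d-m,\qquad e=\lfloor(d-1)/2\rfloor.$$
Then $2e<d$ and $c\le d-2\le2e$. Also $K_Y+L-jH=K_Y+mH+A$ has a nonzero section.

Define
$$J_e(\sigma)=\{g\in S_e: gS_{d+j-e}\subset I_{d+j}(\sigma)\}.$$
Since $j\ge c$, Lemma 1(3) shows that $J_e(\sigma)$ contains $(I_\Xi)_e$ for a scheme $\Xi$ of length at most $c$. So it has codimension at most $c$. After shrinking $\Sigma$, these spaces form a vector bundle. Proposition 5 with $p=2$ shows that $\gamma_\sigma$ is carried by $X_\sigma\cap\{g=0\}$ for every $g\in J_e(\sigma)$.

By Lemma 4(1), $\gamma_\sigma$ is carried by a set $Z$ on which $J_e(\sigma)$ vanishes, and $Z$ is either $X_\sigma$ or a curve. It is nonempty because $\gamma\ne0$, and
$$h_Z(e)\le c\le2e.$$
By (1) and (2), the surface $X_\sigma$ and all reduced curves of degree at least $2$ have Hilbert function at least $2e+1$ in degree $e$. So $Z$ is a line, and $W\subset U_{1,1}$. Lemma 2(3) then gives $c\ge d+1-m$, a contradiction. ∎

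### Sharpness in Theorem A

Let $L=dH$ with $d\ge m$, and suppose that $Y$ has an $m$-dimensional family of lines. Containing a given line $\ell$ imposes $d+1$ conditions.

A general surface $X\in|dH|$ containing $\ell$ is smooth. Indeed, $I_\ell(d)$ is globally generated, and a general section induces a nowhere vanishing section of the rank two bundle $N_{\ell/Y}^*(d)$.

The line is new. Classes coming from $H^2(Y,\mathbb Z)$ have degree divisible by $d$ on $X$, and $H^2(X,\mathbb Z)/H^2(Y,\mathbb Z)$ is torsion-free by the Lefschetz theorem.

Finally, $K_X$ is nef, so $X$ contains only finitely many lines. These surfaces therefore form a subset of $\mathrm{NL}(L)$ of codimension $d+1-m$. ∎

### Proof of Corollary A′

We have $L=(d-m)H+(K_Y+mH+A')$. By Theorem A, it suffices to show that $K_Y+mH+A'$ is globally generated.

Given $y\in Y$, choose a smooth $D\in|H|$ through $y$, and put $M=((m-1)H+A')|_D$. By Kodaira vanishing, it suffices to show that $K_D+M$ is generated at $y$.

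Suppose first that $M^2\ge5$. Since $M$ is ample, Reider's theorem [R] says that a base point would lie on an effective divisor $E$ with $M\cdot E=1$ and $E^2=0$. Then $m=2$ and $E$ is a line. Hence $(K_Y+2H)\cdot E=(K_D+H)\cdot E=-1$, which is impossible.

Suppose now that $M^2\le4$. Then $m=2$, $H^3\in\{3,4\}$ and $A'\cdot H^2=0$. By the Hodge index theorem, $A'|_D$ is numerically trivial. A smooth surface of degree at most $4$ is rational or K3, so $A'|_D$ is trivial. Thus $K_D+M=(K_Y+2H)|_D$ is globally generated.

On $\mathbb P^3$, the quadric and the cubic we have $K_Y=-mH$. So sharpness for $d\ge2m$ follows from Theorem A. ∎

### Proof of Theorem B

From now on $e=\lfloor(d-1)/3\rfloor$, so that $e<d/3\le e+1$. Take $\sigma$ and $J$ as in Theorem 6. By Lemma 1(1) and (2),
$$\dim(S/J)_e\le\Big(\frac43\Big)^3\frac{d^3}{384}=\frac{(d/3)^3}{6}<\binom{e+3}{3}\le h_{X_\sigma}(e).$$
So some $g\in J_e$ does not vanish on $X_\sigma$. The curve $X_\sigma\cap\{g=0\}$ carries $\gamma_\sigma\ne0$, so one of its components is new. That component has degree at most $\beta=e\,H^2\cdot L$.

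By the closedness noted above, every surface in $W$ contains such a curve. In particular, $W\subset\mathcal N_\beta\subset\mathrm{NL}(L)$. By maximality, $W$ is one of the finitely many irreducible components of $\mathcal N_\beta$. ∎

### Proof of Theorem C and of the equality statement in Theorem A

In the situation of Theorem C we have $e+1\ge8b$. Theorem 6 and Lemma 1(2) give
$$\dim(S/J)_e\le c+be<4b(e+1)<\binom{e+2}2.$$

In the equality case of Theorem A, with $d\ge13$, put $b=2$. Then $c\le d-1<b(d-b)-3$ and $e\ge4$. Lemma 1(3) gives
$$\dim(S/J)_e\le d-1\le3e+2<\binom{e+2}2.$$

In both cases, Lemma 4(1) together with (1) and (2) shows that $\gamma_\sigma$ is carried by a reduced curve of some degree $\beta\le e$.

For $b\le\beta'\le e$, Lemma 2(2) gives
$$\operatorname{codim}U_{1,\beta'}\ge\beta'(d-\beta')-3\ge b(d-b)-3>c.$$
So we may remove these finitely many loci from $\Sigma$, and then $\beta<b$. Hence a nonempty open subset of $\Sigma$ lies in $\mathcal N_{b-1}$. It follows that $W\subset\mathcal N_{b-1}$. ∎

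## 6. Proof of Theorem D

Let $\Sigma$ be the smooth part of a local component, through $X$, of the locus in the statement. Choose this component to have codimension $c\le bd^n/n!$. Since $F^n\subset F^1$, §4 applies. Take $\sigma$ as in Theorem 6, lying outside all those $U_{n,\beta'}$ with $\beta'\le d$ that have codimension greater than $c$. Such points are dense in $\Sigma$. Throughout, $C$ is taken large in terms of $N$ and $\varepsilon$ only.

**The support is small.** By Lemmas 1(1) and 4(2), $\gamma_\sigma$ is carried by a closed set $Z\subset X_\sigma$ with
$$h_Z(e-1)\le(4/3)^{N+1}\,b\,d^n/n!.\tag{5}$$
If $\dim Z>n$, then (1) gives $h_Z(e-1)\ge e^{n+1}/(n+1)!$. This contradicts (5) for large $C$, so $\dim Z\le n$.

Let $Z_n$ be the union of the $n$-dimensional components of $Z$, and let $\beta$ be its degree. By (1),
$$h_Z(e-1)\ge\min(\beta,e/2)\,(e/2)^n/n!.$$
For large $C$, comparison with (5) gives $\beta\le C_1b<d$, where $C_1$ depends only on $N$.

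**The dimension is $N=2n$.** Let $Z'$ be a component of $Z$ of dimension $s$, with resolution $\tilde Z'$. It contributes the Gysin image of $H^{2s-N}(\tilde Z')$, whose Hodge types $(i,N-i)$ all satisfy $i\le s$.

We have $\gamma_\sigma\in F^n$, and morphisms of Hodge structures are strict. Projecting to the vanishing cohomology, we may therefore discard the components with $s<n$. So $\gamma_\sigma$ is carried by $Z_n$. Since $\gamma_\sigma\ne0$, this forces $\beta>0$ and $2n\ge N$.

If $2n>N$, the Lefschetz theorem shows that $[Z_n]\in H^{2(N-n)}(X_\sigma,\mathbb Z)$ comes from an integral class on $Y$. Then $d$ divides $\beta$, contradicting $0<\beta<d$. Hence $N=2n$. Modulo $H^N(Y)$, the class $\gamma_\sigma$ is thus a combination of the classes of the components of $Z_n$.

**The degree bound.** By the choice of $\sigma$, we have $\operatorname{codim}U_{n,\beta}\le c$. Lemma 2(1) gives
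$$\beta\Big((1-\beta/d)^n-n!\,C_0\,(\beta/d)^n\Big)\le b.$$
Since $\beta/d\le C_1/C$, this implies $\beta\le(1+\varepsilon)b$ for large $C$.

**Specialization to $X$.** Choose a sequence of such points $\sigma_\nu$ converging to the point that defines $X$. Chow varieties are compact. So, after passing to a subsequence, the number of components of $Z_n$ is constant and each component converges to an effective $n$-cycle on $X$ of the same degree.

The integral classes of these components in a tubular neighbourhood of $X$ are eventually equal to the classes of their limits. Hence $\gamma$ is, modulo $H^N(Y)$, a combination of the limit cycles. Their total degree is at most $(1+\varepsilon)b$. ∎
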